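\documentclass[11pt]{amsart}

\usepackage[marginratio=1:1,height=600pt,width=400pt,tmargin=110pt]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\interior}{int}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{teo}[prop]{Theorem}
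\theoremstyle{remark}
\newtheorem*{obs}{Remark}

\title[Density of limit interfaces up to infinite codimension]{Limit interfaces are dense outside a set of metrics of infinite codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on a closed manifold of dimension $3\leq n+1\leq 7$, the metrics whose Allen-Cahn limit interfaces are not dense form a set of infinite topological codimension. More precisely, \emph{every} member of a generic continuous family of metrics, with any number of parameters, has dense limit interfaces, and hence dense closed embedded minimal hypersurfaces. For families with one member this gives the theorem of Irie-Marques-Neves. The proof rests on a closing lemma valid in all dimensions $n+1\geq 3$: if an open set meets no closed minimal hypersurface, then every conformal change supported in it, and having a sign near the edge of its support, creates one. The change need not be small, and it may preserve the volume.
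\end{abstract}

\maketitle

\section{Introduction}

Let $M^{n+1}$ be a closed connected manifold, $n+1\geq 3$, and let $\Met(M)$ be the space of Riemannian metrics on $M$ with the $C^\infty$ topology. Each $g\in\Met(M)$ determines an \emph{Allen-Cahn equation}
\begin{equation}\label{eq:ac}
	-\e\Delta_g u+W'(u)/\e=0,
\end{equation}
where $W$ is an even double-well potential with wells at $\pm1$. Its solutions are the critical points of
\[
	E^g_\e(u)=\frac1{2\sigma}\int_M\left(\frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e}\right)dv_g,\qquad 2\sigma=\int_{-1}^1\sqrt{2W}.
\]
This article concerns the set of metrics for which the minimal hypersurfaces produced by \eqref{eq:ac} fill $M$ densely. Minimal hypersurfaces will always be closed, and smoothly embedded away from a singular set of Hausdorff dimension at most $n-7$. They arise from \eqref{eq:ac} through the work of Hutchinson-Tonegawa \cite{HT}, Tonegawa-Wickramasekera \cite{TW} and Guaraco \cite{Guaraco}.

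\medskip

\noindent\textbf{Convergence Theorem.} \textit{Let $u_k:M\to[-1,1]$ solve \eqref{eq:ac} with $\e=\e_k\downarrow0$, and suppose that the energies and the Morse indices of the $u_k$ are bounded. Then a subsequence of the energy measures converges to the area measure $\|V\|$ of a finite sum $V=\sum_jm_j\Gamma_j$, where the $\Gamma_j$ are disjoint connected minimal hypersurfaces and the $m_j$ are positive integers.}

\medskip

A nonzero $V$ obtained in this manner is a \emph{limit interface} of $g$, and $\|V\|(M)$ is its \emph{mass}.

Irie-Marques-Neves \cite{IMN} proved that, for $3\leq n+1\leq7$, the union of the minimal hypersurfaces of a generic metric is dense. Here and below, a property is \emph{generic} if it holds on a countable intersection of open dense sets. Their argument is based on the Weyl law of Liokumovich-Marques-Neves \cite{LMN}, and it was refined to equidistribution by Marques-Neves-Song \cite{MNS}. Gaspar-Guaraco \cite{GG2} established a Weyl law for the min-max values of $E^g_\e$ and recovered both results. They also obtained the generic density of separating limit interfaces when $n+1=3$, using the multiplicity one theorem of Chodosh-Mantoulidis \cite{CM}, and when $4\leq n+1\leq 7$ and all minimal hypersurfaces separate. Multiplicity one has since been extended up to dimension $7$ in \cite{LLW}, and Nguyen \cite{Nguyen} has proved generic density for minimal surfaces in higher codimension.

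The existence of infinitely many minimal hypersurfaces, which follows from density, holds for every metric when $3\leq n+1\leq 7$, by the theorem of Song \cite{Song}. For density itself the role of genericity is much less understood. The results above say that the exceptional metrics form a meagre set, but a meagre set can separate the space of metrics. They do not decide, for instance, whether two metrics with dense minimal hypersurfaces can be joined by a path of such metrics.

We show that the exceptional set can be avoided by families of any dimension. Let $\cD\subset\Met(M)$ be the set of metrics for which the union of the limit interfaces is dense in $M$.

\medskip

\noindent\textbf{Main Theorem.} (Density in families) \textit{Let $3\leq n+1\leq7$ and let $X$ be a compact metric space. Then a generic continuous map $G:X\to\Met(M)$ satisfies}
\[
	G(s)\in\cD\quad\textit{for every }s\in X.
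\]
\textit{More generally, let $X_0\subset X$ be closed. Among the continuous maps which agree on $X_0$ with a given one, a generic map sends $X\setminus X_0$ into $\cD$.}

\medskip

The space of maps carries the topology of uniform convergence. It follows that $\cD$ is path connected and that all its homotopy groups vanish. Likewise, deleting the exceptional metrics from an open set of metrics, such as those of positive Ricci curvature, does not change its weak homotopy type (Corollary \ref{cor:homotopy}).

The perturbation argument of \cite{IMN,GG2} starts from a bumpy metric $g$ and a nonzero function $h\geq0$ supported in an open set $U$. It produces a minimal hypersurface through $U$ for \emph{some} member of the family $e^{2th}g$, because the volume grows with $t$. Since the volume is a single number, this does not suffice to move a family with many parameters off the exceptional set. We need a statement about \emph{all} members of a large space of perturbations, including those which the volume does not detect.

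We say that $h\in C_c^\infty(U)$ is \emph{positive at the edge} in $U$ if there is a nonempty compact set $C\subset U$ such that
\[
	h\geq0\ \text{ on }M\setminus C\qquad\text{and}\qquad h>0\ \text{ on }\partial C.
\]
Every nonzero $h\geq0$ has this property, but no condition is imposed in the interior of $C$.

\medskip

\noindent\textbf{Closing Lemma.} \textit{Let $n+1\geq3$. Suppose that the open set $U$ meets no minimal hypersurface of $(M,g)$, and let $h$ be positive at the edge in $U$. Then, for every $t\neq0$, the metric $e^{2th}g$ and all metrics sufficiently close to it have a limit interface which meets $U$.}

\medskip

There is an infinite dimensional linear space $\cS\subset C_c^\infty(U)$ each of whose nonzero elements is, up to sign, positive at the edge. So, whatever the metric $g$, \emph{at most one} of the metrics $e^{2h}g$, $h\in\cS$, has no minimal hypersurface through $U$.

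The proof compares the Morse theories of two energies. If no interface enters $U$ for either $g$ or $e^{2h}g$, the two energies have essentially the same critical points of bounded energy and index. An interface which starts to enter $U$ meets the region $\{h>0\}$ first, and there it costs a definite amount $b$ more for $e^{2h}g$ than for $g$. We deduce that, in an energy window shorter than $b$, all the homology of the first energy is carried by interfaces with very little area in a fixed ball. The cohomology class which defines the min-max values vanishes on such interfaces. Hence consecutive min-max values differ by at least $b$, which contradicts their sublinear growth.

The vanishing of this class on interfaces which almost avoid a ball is a Lusternik-Schnirelmann argument, used by Marques-Neves \cite{MN} and Gaspar-Guaraco \cite{GG1}. The idea of obtaining closing lemmas from small spectral gaps comes from dynamics, see Edtmair-Hutchings \cite{EH}, and it also appears in \cite{Nguyen}. Closing by a prescribed positive perturbation is known for Hamiltonian pseudo-rotations, by \c{C}ineli-Seyfaddini \cite{CS}; see also the survey \cite{Irie}.

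\begin{obs}
We do not decide whether the exceptional set is empty. Our families consist of smooth metrics, but their dependence on the parameter is only continuous, and we make no claim about generic smooth families. We also make no claim about the multiplicities of the limit interfaces.
\end{obs}

\subsection*{Outline of the paper.} Section \ref{sec:spectrum} collects the facts we need about the Allen-Cahn energy and its min-max values. Section \ref{sec:comparison} contains the Morse theoretic comparison. In Section \ref{sec:closing} we prove a stronger form of the Closing Lemma. In Section \ref{sec:density} we combine it with a transversality argument and prove the Main Theorem.

\section{The phase transition spectrum}\label{sec:spectrum}

We take $W$ smooth, even and nonnegative, with exactly three critical points, all nondegenerate: the zeros $\pm1$ and a local maximum at $0$. We also assume that $W''$ is a positive constant outside a compact interval. This can be arranged without changing $W$ on $[-1,1]$.

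\subsection{Energies with variable coefficients} It will be useful to take linear combinations of energies. A \emph{coefficient} is a pair $\ba=(A,B)$, where $A$ is a smooth symmetric bilinear form on $T^*M$ with values in densities and $B$ is a smooth density. For $u\in H^1(M)$ we set
\[
	\mu_u^{\ba}=\frac1{2\sigma}\left(\frac\e2A(du,du)+\frac{W(u)}{\e}B\right),\qquad E_\e^{\ba}(u)=\mu_u^{\ba}(M).
\]
Both are linear in $\ba$. Since $W''$ is bounded, $E_\e^{\ba}$ is of class $C^2$ on $H^1(M)$. Coefficients carry the $C^\infty$ topology and the pointwise order.

We call $\ba$ \emph{positive} if $A$ is positive definite and $B>0$. A metric $g$ gives the positive coefficient $\ba(g)=(g^{-1}dv_g,dv_g)$, and $E_\e^{\ba(g)}=E^g_\e$. Every positive coefficient can be written uniquely as $\rho\,\ba(g)$, with $g$ a metric and $\rho$ a positive function. We associate to it the metric $g_{\ba}=\rho^{2/n}g$. When $\ba$ is positive, the critical points of $E_\e^{\ba}$ are smooth and take values in $[-1,1]$.

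\begin{teo}\label{teo:conv}
Let $\ba_k\to\ba$ be positive coefficients and $\e_k\downarrow0$. Let $u_k$ be critical points of $E^{\ba_k}_{\e_k}$ with bounded energy and index. Then a subsequence of $\mu^{\ba_k}_{u_k}$ converges to the $g_{\ba}$-area measure of a finite, possibly empty, sum $V=\sum_jm_j\Gamma_j$ of disjoint connected minimal hypersurfaces of $(M,g_{\ba})$ with positive integer multiplicities.
\end{teo}

\begin{proof}
Write $\ba_k=\rho_k\,\ba(g_k)$. The results of \cite{HT,TW,Guaraco} are local and hold for smoothly converging metrics, see \cite[\S2]{Mantoulidis}. They say that the limit of solutions with bounded energy is a stationary integral varifold. They also say that, in any open set where the solutions are stable, its support is a stable minimal hypersurface whose singular set has codimension at least $7$ in it. We only have to account for the weights $\rho_k$.

Regard $u_k$ as a function on $M\times\R/\Z$ with the metric $g_k+\rho_k^2dt^2$. It solves \eqref{eq:ac} there, and its energy measure projects to $\mu^{\ba_k}_{u_k}$. The limit varifold is invariant under translations in $t$, so it is the product of the circle with an integral varifold $V$ in $M$. Its weight projects to the $g_{\ba}$-area measure of $V$. Testing with vector fields lifted from $M$ shows that $V$ is stationary for $g_{\ba}$.

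Every point of $M$ is the center of a ball $B_r$ such that, for each $s\in(0,r)$, infinitely many $u_k$ are stable in $B_r\setminus\overline{B_s}$. Otherwise there would be infinitely many disjoint annuli in each of which $u_k$ is unstable for all large $k$, against the index bound. Stability in an annulus implies stability in its product with the circle, because derivatives in $t$ add a nonnegative term to the second variation. Thus $V$ is stable and has the asserted regularity in the punctured ball. Since $n\geq2$, the puncture is removed by the theorem of Wickramasekera \cite{Wic}, as in \cite[\S3]{Guaraco}.
\end{proof}

\subsection{Min-max values} All homology and cohomology groups are singular, with $\Z_2$ coefficients. Let
\[
	\cP=(H^1(M)\setminus\{0\})/\{u\sim-u\},
\]
and let $\lambda\in H^1(\cP;\Z_2)$ be the class of this double cover. For an even continuous function $F$ on $H^1(M)$ we write
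\[
	F^c=\{u\in\cP:F(u)<c\},\qquad c_p(F)=\inf\{c:\lambda^p|_{F^c}\neq0\}.
\]
For fixed $p$ and small $\e$, the number $c_p(E^g_\e)$ is the min-max value of \cite{GG1,GG2}, divided by $2\sigma$. Indeed, $\lambda^p$ is nonzero on an open subset of $\cP$ if and only if it is nonzero on some compact subset of it.

\begin{teo}[\cite{GG1,Dey}]\label{teo:spectrum}
The limit $\ell_p(g)=\lim_{\e\to0}c_p(E_\e^g)$ exists, and there is $C=C(g)$ such that $C^{-1}p^{\frac1{n+1}}\leq\ell_p(g)\leq Cp^{\frac1{n+1}}$ for all $p\geq 1$.
\end{teo}

The bounds are due to Gaspar-Guaraco. The existence of the limit in all dimensions is due to Dey, who identified it with the Almgren-Pitts $p$-width. The sequence $\ell_p(g)$ is nondecreasing, so the upper bound implies
\begin{equation}\label{eq:gaps}
	\liminf_{p\to\infty}\,\big(\ell_{p+1}(g)-\ell_p(g)\big)=0.
\end{equation}

The next lemma is a version of the local energy bound in \cite[\S5]{GG1}.

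\begin{lemma}\label{lem:sign}
For every metric $g$ and every small ball $B\subset M$ there is $c_B>0$ such that, for all $\e\leq1$, the class $\lambda$ vanishes on $\{u\in\cP:\mu^{\ba(g)}_u(B)<c_B\}$.
\end{lemma}

\begin{proof}
Let $\Psi(t)=\int_0^t\sqrt{2W}$. If $\int_B\Psi(u)=0$, the Poincar\'e inequality gives
\[
	\int_B\big(|\Psi(u)|+W(u)\big)\leq C\int_B\sqrt{2W(u)}\,|\nabla u|+\int_BW(u)\leq C'\mu_u^{\ba(g)}(B).
\]
As $|\Psi|+W$ has a positive lower bound on $\R$, we get $\mu^{\ba(g)}_u(B)\geq c_B>0$. Hence the sign of the odd continuous function $u\mapsto\int_B\Psi(u)$ trivializes the double cover over the set in the statement.
\end{proof}

\section{Comparison of two energies}\label{sec:comparison}

In this section $\e$ is fixed. We consider functionals of the form
\[
	F=\Phi\big(E_\e^{\ba_1},\ldots,E_\e^{\ba_m}\big),
\]
where $\Phi$ is smooth and $\nabla\Phi$ is bounded on the range of $(E_\e^{\ba_1},\ldots,E_\e^{\ba_m})$. By the chain rule, the derivative of $F$ at $u$ is the derivative at $u$ of the energy with coefficient
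\[
	\ba_F(u)=\sum_j\partial_j\Phi\big(E_\e^{\ba_1}(u),\ldots,E_\e^{\ba_m}(u)\big)\,\ba_j.
\]
We call $F$ \emph{tame} if there is a positive coefficient $\ba$ such that $\ba_F(u)\geq\ba$ for all $u$ and $F-E_\e^{\ba}$ is bounded below.

A tame functional is even and of class $C^2$, and its Hessians are Fredholm with finite index. It also satisfies the Palais-Smale condition. To see this, note that a Palais-Smale sequence $u_k$ is bounded, and that a subsequence of $\ba_F(u_k)$ converges to a positive coefficient. Along that subsequence the derivative of the limit energy tends to zero. This derivative is the sum of a linear isomorphism and a compact map, so a further subsequence converges. The same argument applies after adding to $F$ a compactly supported smooth function of finitely many linear coordinates.

\begin{prop}\label{prop:comparison}
Let $F_1,F_2$ be tame, $p\in\N$, and $\alpha<\beta<\min\{F_1(0),F_2(0)\}$. Let $\cO,\cL,\cE$ be open subsets of $\cP$ with $\cO\subset\cL$ and $\cL\cup\cE=\cP$. Assume that:
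\begin{enumerate}
	\item[(i)] $\lambda$ vanishes on $\cL$.
	\item[(ii)] $F_1=F_2$ on $\cO$. For $i=1,2$, every critical point of $F_i$ with value in $[\alpha,\beta]$ and index at most $p+1$ lies in $\cO$.
	\item[(iii)] $F_1\leq F_2$ on $F_2^\beta\cap\cL$, and $F_1\leq F_2-(\beta-\alpha)$ on $F_2^\beta\cap\cL\cap\cE$.
\end{enumerate}
Then $c_p(F_1)$ and $c_{p+1}(F_1)$ do not both lie in $(\alpha,\beta)$.
\end{prop}

\begin{proof}
Suppose that they do.

\medskip
\noindent\emph{Step 1: reduction to Morse functions.} We use a perturbation in the manner of Marino-Prodi \cite{MP}. Choose $\alpha<\alpha'<c_p(F_1)\leq c_{p+1}(F_1)<\beta'<\beta$. The set $Z_i\subset H^1(M)$ of critical points of $F_i$ with value in $[\alpha,\beta]$ is compact and does not contain $0$. The unit vectors in the kernels of the Hessians at these points also form a compact set. So there is an orthogonal projection $\Pi$ of finite rank which does not vanish on $Z_1\cup Z_2$ and is injective on all these kernels. For a quadratic form $Q$ on the range of $\Pi$, let
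\[
	R_Q(u)=\vartheta(\|\Pi u\|^2)\,Q(\Pi u),
\]
where $\vartheta\in C_c^\infty(\R)$ is chosen so that the first factor equals $1$ near $Z_1\cup Z_2$.

At $u\in Z_i$, the derivatives $dR_Q(u)=2Q(\Pi u,\Pi\,\cdot)$ give all linear forms on the kernel of the Hessian. Hence the $C^1$ map $(u,Q)\mapsto\nabla(F_i+R_Q)(u)$ is a submersion near $Z_i\times\{0\}$. Its zero set there is a $C^1$ manifold whose dimension is that of the space of forms $Q$. By the Palais-Smale condition, for small $Q$ all critical points of $F_i+R_Q$ with value in $[\alpha',\beta']$ are close to $Z_i$. By Sard's theorem they are nondegenerate, for both $i$, for almost every small $Q$. Those of index at most $p+1$ lie in $\cO$ when $Q$ is small, since $\cO$ is open and the index is lower semicontinuous.

We add the same $R_Q$ to both functionals and replace $\alpha,\beta$ by $\alpha',\beta'$, moved slightly inwards so that they are regular values. Conditions (i)--(iii) and our supposition still hold. We may therefore assume that $F_1$ and $F_2$ have finitely many critical points with value in $[\alpha,\beta]$, all nondegenerate, and none at the levels $\alpha$ and $\beta$.

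\medskip
\noindent\emph{Step 2: a comparison map.} For $t\in[\alpha,\beta]$ let $S^t=F_2^t\cup(F_2^\beta\cap\cE)$. By (iii) we have $S^t\cap\cL\subset F_1^t$. So for $\alpha\leq s<t\leq\beta$ there are inclusions of pairs
\[
	(F_2^t,F_2^s)\longrightarrow(S^t,S^s)\longleftarrow(S^t\cap\cL,S^s\cap\cL)\longrightarrow(F_1^t,F_1^s).
\]
The open sets $S^t\cap\cL$ and $S^s$ cover $S^t$, and their intersection is $S^s\cap\cL$. The middle arrow is therefore an isomorphism in homology, by excision. We obtain maps
\[
	\Theta_j^{s,t}:H_j(F_2^t,F_2^s)\to H_j(F_1^t,F_1^s),
\]
which commute with the exact sequences of triples of sublevel sets.

Call $[s,t]$ \emph{good} if $\Theta^{s,t}_j$ is bijective for $j\leq p$ and surjective for $j=p+1$. If $[r,s]$ and $[s,t]$ are good then so is $[r,t]$, by the two four lemmas. An interval with no critical value of $F_1$ or $F_2$ is good, because all the groups vanish.

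Let $c\in(\alpha,\beta)$ be a critical value of $F_1$ or $F_2$. By (ii), the two functionals have the same critical points of index at most $p+1$ at level $c$, and they agree near these points. Through each such point $u$ take a small disc $D_u\subset\cO$ in the direction of the negative eigenspace. For small $\eta$ and $j\leq p+1$, the classes of the discs of dimension $j$ form a basis of $H_j(F_i^{c+\eta},F_i^{c-\eta})$, for both $i$; see \cite[Chapter I, \S4]{Chang}. Since $D_u\subset\cL$, the map $\Theta_j^{c-\eta,c+\eta}$ sends the class of $D_u$ to the class of $D_u$. Thus $[c-\eta,c+\eta]$ is good. We conclude that $[\alpha,\beta]$ is good.

\medskip
\noindent\emph{Step 3: the cap product.} Since $\Theta_{p+1}^{\alpha,\beta}$ is onto, every class in $H_{p+1}(F_1^\beta,F_1^\alpha)$ comes from a pair of subsets of $\cL$. By (i), the map
\[
	\lambda\frown\,:H_{p+1}(F_1^\beta,F_1^\alpha)\to H_p(F_1^\beta,F_1^\alpha)
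\]
is zero. As $c_{p+1}(F_1)<\beta$, there is $a\in H_{p+1}(F_1^\beta)$ with $\langle\lambda^{p+1},a\rangle=1$. The class $\lambda\frown a\in H_p(F_1^\beta)$ vanishes relative to $F_1^\alpha$, so it comes from $H_p(F_1^\alpha)$. But $\langle\lambda^p,\lambda\frown a\rangle=1$. Hence $\lambda^p$ is nonzero on $F_1^\alpha$, which contradicts $\alpha<c_p(F_1)$.
\end{proof}

\section{The closing lemma}\label{sec:closing}

In this section $n+1\geq3$ is arbitrary. For a nonempty open set $U\subset M$, we denote by $\cM(U)$ the \emph{interior} of the set of metrics which have a limit interface meeting $U$.

Fix a compact set $K\subset U$ and a function $\phi\in C_c^\infty(U)$ with $0\leq\phi\leq1$ and $\phi=1$ near $K$. For a metric $g$, let $\cY(g)\subset[0,\infty)$ be the set of numbers
\[
	\int\phi\,d\|V\|,
\]
where $V$ runs over the finite, possibly empty, sums with positive integer multiplicities of disjoint connected minimal hypersurfaces of $g$ \emph{which do not meet $K$}. This set depends only on the restriction of $g$ to $M\setminus K$. We prove:

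\begin{teo}\label{teo:closing}
Suppose that $\cY(g)$ has empty interior. Let $h$ be positive at the edge in $\interior K$, and let $g'=e^{2h}g$. Then $g\in\cM(U)$ or $g'\in\cM(U)$.
\end{teo}

If the conclusion fails, there are metrics $g_1$ close to $g$ and $g_2$ close to $g'$ whose limit interfaces avoid $U$. They need not agree outside $K$, so Proposition \ref{prop:comparison} does not apply to their energies. We will use functionals which equal $E_\e^g$ where there is very little energy in $U$, and which are governed by $g_1$ and $g_2$ elsewhere. The hypothesis on $\cY(g)$ lets us make the transition without creating critical points of low index.

\begin{proof}
Suppose that neither metric lies in $\cM(U)$. We write $E=E_\e^g$, $E'=E_\e^{g'}$ and $\mu_u=\mu_u^{\ba(g)}$. All choices below are independent of $\e$, which is fixed last.

\medskip
\noindent\emph{Step 1: three local energies.} Let $C\subset\interior K$ be the compact set associated with $h$. Since $h>0$ on $\partial C$, there are $\theta\in(0,1]$ and an open set $N$, with $C\subset N\subset K$, such that $e^{(n-1)h}\geq1+\theta$ on $N\setminus C$. Choose $\zeta,\xi\in C_c^\infty(N)$ with values in $[0,1]$, such that $\zeta=1$ on $C$ and $\xi=1$ near $\spt\zeta$. Set
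\[
	z(u)=\int\zeta\,d\mu_u,\qquad x(u)=\int\xi\,d\mu_u,\qquad y(u)=\int\phi\,d\mu_u,
\]
so that $0\leq z\leq x\leq y$.

In passing from $E$ to $E'$, the gradient term is multiplied by $e^{(n-1)h}$ and the potential term by $e^{(n+1)h}$. Both factors are at least $1+\theta\xi-2\zeta$. On $C$ this holds because the latter equals $\theta-1\leq0$. Outside $C$ it follows from $h\geq0$ and the choice of $N$. Therefore
\begin{equation}\label{eq:order}
	E'-E\geq\theta x-2z.
\end{equation}

\medskip
\noindent\emph{Step 2: the energy window.} Fix $r_0>0$ such that $\ba(g')-r_0\ba(g)$ is positive. Let $\cK$ be the compact set of coefficients
\[
	(1-t)\ba(g)+t\big(\ba(g')+(s\zeta-r\xi)\ba(g)\big),\qquad t\in[0,1],\ s\in[0,2],\ r\in[0,r_0].
\]
They are positive, and they equal $\ba(g)$ outside $K$. Choose a neighborhood $\cN$ of $\cK$ and $L>1$ such that $L^{-1}\ba(g)\leq\ba\leq L\ba(g)$ for $\ba\in\cN$, and such that the metrics $g_{\ba}$, $\ba\in\cN$, are bounded in $C^3$.

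By the monotonicity formula, a minimal hypersurface for any of these metrics, or for a limit of them, has a definite area in a ball of fixed radius about any of its points. As $\phi=1$ near $K$ and $\xi=1$ near $\spt\zeta$, there is $c>0$ with the following property. If $u_k$ converges to $V$ as in Theorem \ref{teo:conv}, with $\ba_k\in\cN$, then
\begin{align}
	\liminf_k y(u_k)<c\quad&\Longrightarrow\quad\spt V\cap K=\emptyset\ \text{ and }\ \mu_{u_k}(K)\to0,\label{eq:cleary}\\
	\liminf_k x(u_k)<c\quad&\Longrightarrow\quad z(u_k)\to0.\label{eq:clearx}
\end{align}

Take a small ball $B\subset\{\xi=1\}$ and let $c_B$ be given by Lemma \ref{lem:sign}. Since $1/t$ is not integrable at $0$, there are $0<x_0<\min\{c_B,c/2\}$ and a smooth function $\chi:\R\to[0,1]$ such that
\[
	\chi=1\ \text{on }(-\infty,x_0],\qquad\chi=0\ \text{on }[c/2,\infty),\qquad0\leq-t\chi'(t)\leq r_0/2.
\]
Set $b=\theta x_0/4$. By \eqref{eq:gaps} we can fix $p$, $\alpha$ and $\beta$ with
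\begin{equation}\label{eq:window}
	\alpha<\ell_p(g)\leq\ell_{p+1}(g)<\beta<\alpha+b.
\end{equation}
Let $\Lambda=L(\beta+1)$.

\medskip
\noindent\emph{Step 3: a range of $y$ without solutions.} Fix $y_0\in(0,x_0)\setminus\cY(g)$. We claim that there are $\eta\in(0,y_0)$, $\e_0>0$ and a neighborhood $\cN'\subset\cN$ of $\cK$ such that:
\begin{itemize}
	\item[$(*)$] If $\e<\e_0$, $\ba\in\cN'$, and $u$ is a critical point of $E_\e^{\ba}$ with $E(u)\leq\Lambda$ and index at most $p+5$, then $|y(u)-y_0|>\eta$.
\end{itemize}
Otherwise there are such critical points $u_k$ with $\e_k\to0$, $\ba_k\to\ba\in\cK$ and $y(u_k)\to y_0$. By \eqref{eq:cleary}, a subsequential limit $V$ avoids $K$ and $\mu_{u_k}(K)\to0$. Since $\ba=\ba(g)$ outside $K$, the hypersurfaces in $V$ are minimal for $g$ and $y(u_k)\to\int\phi\,d\|V\|$. Thus $y_0\in\cY(g)$, a contradiction.

\medskip
\noindent\emph{Step 4: the two functionals.} Fix a smooth function $\tau:\R\to[0,1]$ with $\tau=0$ on $(-\infty,y_0-\eta]$, $\tau=1$ on $[y_0+\eta,\infty)$ and $|\tau'|\leq1/\eta$. Let $0<\delta\leq\min\{b/6,1/3\}$, to be chosen shortly. Take smooth functions $q$ and $\gamma$ on $\R$ such that
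\begin{gather*}
	q=0\ \text{on }(-\infty,\delta/8],\qquad0\leq q'\leq2,\qquad q(t)\geq2t-\delta/2,\\
	\gamma(t)=t\ \text{for }|t|\leq2\delta,\qquad0\leq\gamma'\leq1,\qquad|\gamma|\leq3\delta.
\end{gather*}
The function
\[
	T(d,y)=d-(1-\tau(y))\gamma(d)
\]
satisfies $0\leq\partial_dT\leq1$, $|T|\leq|d|$, $|T-d|\leq3\delta$ and $|\partial_yT|\leq3\delta/\eta$. It equals $d$ when $y\geq y_0+\eta$. It vanishes when $y\leq y_0-\eta$ and $|d|\leq2\delta$.

Given metrics $g_1$ close to $g$ and $g_2$ close to $g'$, we define
\[
	D_1=E_\e^{g_1}-E,\qquad D_2=E_\e^{g_2}-E+\chi(x)q(z)+\delta,
\]
and
\[
	F_i=E+T(D_i,y),\qquad i=1,2.
\]
Write $t_i=\partial_dT(D_i,y)\in[0,1]$ and $w_i=\partial_yT(D_i,y)$. Then
\begin{align*}
	\ba_{F_1}&=(1-t_1)\ba(g)+t_1\ba(g_1)+w_1\phi\,\ba(g),\\
	\ba_{F_2}&=(1-t_2)\ba(g)+t_2\big(\ba(g_2)+(s\zeta-r\xi)\ba(g)\big)+w_2\phi\,\ba(g),
\end{align*}
where $s=\chi(x)q'(z)\in[0,2]$ and $r=-\chi'(x)q(z)$. Since $0\leq q(z)\leq2z\leq2x$, we have $r\in[0,r_0]$. As $|w_i|\leq 3\delta/\eta$, we can fix $\delta$ so small that
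\begin{equation}\label{eq:coeff}
	\ba_{F_i}(u)\in\cN'\quad\text{for all }u,\ \text{all }\e\text{ and }i=1,2,
\end{equation}
whenever $g_1$ and $g_2$ are close enough to $g$ and $g'$.

We now fix such $g_1$ and $g_2$ with \emph{no limit interface meeting $U$}. This is possible because $g,g'\notin\cM(U)$. We take them so close to $g$ and $g'$ that $\ba(g_i)\in\cN$ and
\begin{equation}\label{eq:close}
	|E_\e^{g_1}-E|+|E_\e^{g_2}-E'|\leq\kappa E\quad\text{for all }\e,
\end{equation}
where $\kappa\in(0,1)$ satisfies
\begin{equation}\label{eq:kappa}
	\kappa\Lambda\leq\delta/2,\qquad\alpha<(1-\kappa)\ell_p(g),\qquad(1+\kappa)\ell_{p+1}(g)<\beta.
\end{equation}
We have $F_i\geq E_\e^{g_i}-3\delta\geq E/L-1$. Together with \eqref{eq:coeff}, this shows that $F_1$ and $F_2$ are tame. It also shows that
\begin{equation}\label{eq:bound}
	F_i(u)\leq\beta\quad\Longrightarrow\quad E(u)\leq\Lambda.
\end{equation}
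In particular $F_i(0)>\beta$ for small $\e$. Finally, we define open subsets of $\cP$ by
\begin{gather*}
	\cO=\{y<y_0-\eta,\ |D_1|<2\delta,\ |D_2|<2\delta\},\\
	\cL=\{x<x_0\},\qquad\cE=\{x>x_0/2\}.
\end{gather*}
Then $\cO\subset\cL$ and $\cL\cup\cE=\cP$. Moreover $F_1=F_2=E$ on $\cO$.

\medskip
\noindent\emph{Step 5: location of the critical points.} We claim that condition (ii) of Proposition \ref{prop:comparison} holds for all small $\e$. If not, there are $i\in\{1,2\}$, a sequence $\e_k\downarrow0$, and critical points $u_k\notin\cO$ of the corresponding $F_i$, with value at most $\beta$ and index at most $p+1$.

Each $u_k$ is a critical point of $E_{\e_k}^{\ba_k}$, where $\ba_k=\ba_{F_i}(u_k)$. The Hessians of $F_i$ and $E_{\e_k}^{\ba_k}$ at $u_k$ agree on the common kernel of $dD_i$, $dx$, $dy$ and $dz$. So $u_k$ has index at most $p+5$ for $E^{\ba_k}_{\e_k}$. The $\ba_k$ lie in a bounded subset of a finite dimensional space. After passing to a subsequence, they converge and Theorem \ref{teo:conv} applies. By $(*)$, \eqref{eq:coeff} and \eqref{eq:bound}, we may assume that one of the following two cases holds for all $k$.

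\emph{Case 1: $y(u_k)<y_0-\eta$.} By \eqref{eq:cleary} we have $\mu_{u_k}(K)\to0$. Hence $E'(u_k)-E(u_k)\to0$ and $z(u_k)\to0$. Now \eqref{eq:close} and \eqref{eq:kappa} give $|D_1(u_k)|\leq\delta/2$ and $|D_2(u_k)-\delta|\leq\delta/2+o(1)$. So $u_k\in\cO$ for large $k$, a contradiction.

\emph{Case 2: $y(u_k)>y_0+\eta$.} By \eqref{eq:clearx}, either $x(u_k)>c/2$ for all large $k$, or $z(u_k)\to0$. Either way, $\chi(x)q(z)$ vanishes in a neighborhood of $u_k$ when $k$ is large. Thus $F_i-E_{\e_k}^{g_i}$ is constant near $u_k$. It follows that the $u_k$ solve \eqref{eq:ac} for the fixed metric $g_i$, with bounded energy and index. Since $y(u_k)>y_0$, they produce a limit interface of $g_i$ which meets $\spt\phi\subset U$. This contradicts the choice of $g_i$.

\medskip
\noindent\emph{Step 6: conclusion.} Condition (i) of Proposition \ref{prop:comparison} follows from Lemma \ref{lem:sign}, because $\mu_u(B)\leq x(u)<c_B$ on $\cL$.

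On $F_2^\beta\cap\cL$ we have $\chi(x)=1$ and $E\leq\Lambda$. Hence \eqref{eq:order}, \eqref{eq:close} and \eqref{eq:kappa} give
\[
	D_2-D_1\geq(E'-E)-\frac\delta2+q(z)+\delta\geq\theta x-2z+q(z)+\frac\delta2\geq\theta x.
\]
Since $T$ is nondecreasing in $d$, we get $F_1\leq F_2$ on this set. On its intersection with $\cE$ we also have
\[
	F_2-F_1\geq\theta x-6\delta\geq2b-b>\beta-\alpha.
\]
So condition (iii) holds.

Finally, $|F_1-E|\leq|D_1|\leq\kappa E$. By Theorem \ref{teo:spectrum} and \eqref{eq:kappa}, both $c_p(F_1)$ and $c_{p+1}(F_1)$ lie in $(\alpha,\beta)$ when $\e$ is small. This contradicts Proposition \ref{prop:comparison}.
\end{proof}

\begin{proof}[Proof of the Closing Lemma]
Choose $K\subset U$ containing $\spt h\cup C$ in its interior. As no minimal hypersurface of $g$ meets $U$, we have $g\notin\cM(U)$ and $\cY(e^{2th}g)=\cY(g)=\{0\}$. For $t>0$, apply Theorem \ref{teo:closing} to the metric $g$ and the function $th$. For $t<0$, apply it to the metric $e^{2th}g$ and the function $-th$. In both cases $e^{2th}g\in\cM(U)$.
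\end{proof}

Because $h$ is unrestricted inside $C$, these results apply to entire linear spaces of perturbations.

\begin{lemma}\label{lem:shells}
Every nonempty open set $U$ admits linearly independent functions $h_1,h_2,\ldots\in C_c^\infty(U)$ with the following property. For each nonzero $h$ in their linear span $\cS$, either $h$ or $-h$ is positive at the edge in $U$.
\end{lemma}

\begin{proof}
In a coordinate ball of radius $2$ contained in $U$, let $h_j\geq0$ be a nonzero radial function supported in the open annulus with radii $1/(j+1)$ and $1/j$. Let $r_j$ be a radius at which $h_j>0$. Suppose that the first nonzero coefficient of $h$ is that of $h_j$, and that it is positive. Then $h$ is positive at the edge, with $C$ the closed ball of radius $r_j$.
\end{proof}

\begin{cor}\label{cor:one}
Let $n+1\geq3$ and let $g$ be any metric. There is at most one $h\in\cS$ such that no minimal hypersurface of $e^{2h}g$ meets $U$. If there is one, then $e^{2h'}g\in\cM(U)$ for all other $h'\in\cS$.
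\end{cor}

\begin{proof}
Apply the Closing Lemma to $e^{2h}g$ and $\pm(h'-h)$.
\end{proof}

Thus density can be achieved, in every dimension, by a choice of signs.

\begin{cor}
Let $n+1\geq3$. There are functions $f_1,f_2,\ldots\in C^\infty(M)$, with $\sum_j\|f_j\|_{C^m}<\infty$ for all $m$, such that the following holds for every metric $g$. If the signs $\omega_j\in\{\pm1\}$ are independent and uniformly distributed, then almost surely the union of the minimal hypersurfaces of $g_\omega=\exp\big(2\sum_j\omega_jf_j\big)g$ is dense.
\end{cor}

\begin{proof}
List the functions of Lemma \ref{lem:shells}, for all $U$ in a countable basis, in a single sequence. Rescale them so that the series converge. Fix $U$ in the basis, and let $\mathcal{G}$ be the infinite group of changes of finitely many of the signs attached to $U$. Consider the Borel set
\[
	\big\{\omega:\ g_\omega\notin\cM(U),\ \text{and }g_{a\omega}\in\cM(U)\text{ for all }a\in\mathcal{G}\setminus\{1\}\big\}.
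\]
Its translates under $\mathcal{G}$ are disjoint and have equal measure, so it is null. By Corollary \ref{cor:one} it contains every $\omega$ for which no minimal hypersurface of $g_\omega$ meets $U$.
\end{proof}

\section{Density of limit interfaces}\label{sec:density}

From now on $3\leq n+1\leq7$, so all minimal hypersurfaces are smooth. The Main Theorem will follow from its version for a single open set.

\begin{teo}\label{teo:family}
Let $U\subset M$ be open and nonempty, and let $X$ be a compact metric space. The maps with image in $\cM(U)$ are open and dense among the continuous maps $X\to\Met(M)$.
\end{teo}

Fix a closed ball $K\subset U$, and let $\phi$ and $\cY$ be as in Section \ref{sec:closing}. We first arrange the hypothesis of Theorem \ref{teo:closing} along a whole family. A bumpy metric satisfies it, since it has only countably many minimal hypersurfaces. Degenerate minimal hypersurfaces cannot be avoided in families, so we apply the transversality method of White \cite{White} to several hypersurfaces at once.

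\begin{lemma}\label{lem:transversality}
Let $\{g_s\}_{s\in S}$ be a smooth family of metrics, where $S\subset\R^k$ is open. There are functions $\psi$, arbitrarily small in $C^\infty(M)$, such that $\cY(e^{2\psi}g_s)$ has empty interior for every $s\in S$.
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be a separable Banach space which is continuously and densely included in $C^\infty(M)$. For example, take the $\ell^1$ combinations of a sequence which tends to $0$ in $C^\infty(M)$ and has dense span. For $r\geq1$, let $\mathcal{Z}_r$ be the set of tuples $(\psi,s,\Gamma_1,\ldots,\Gamma_r)$, where $\psi\in\mathcal{B}$, $s\in S$, and the $\Gamma_j$ are distinct connected minimal hypersurfaces of $e^{2\psi}g_s$. The $\Gamma_j$ are allowed to intersect.

Near such a tuple, write hypersurfaces as graphs of $C^{2,1/2}$ sections of the normal bundles of the $\Gamma_j$. Then $\mathcal{Z}_r$ is the zero set of the smooth map given by the $r$ mean curvatures, with values in the $C^{0,1/2}$ sections. Its derivative with respect to the sections is the direct sum of the Jacobi operators, which is formally self-adjoint and Fredholm of index $0$. Its derivative in the direction $f\in\mathcal{B}$ is $-n(\nabla f)^\perp$ on each $\Gamma_j$.

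We check that the full derivative is onto. An element of its cokernel is a tuple of Jacobi fields $J_j$ on $\Gamma_j$ such that
\[
	\sum_j\int_{\Gamma_j}\langle\nabla f,J_j\rangle=0
\]
for all $f\in\mathcal{B}$, and hence for all smooth $f$. By unique continuation, the points of $\Gamma_j$ which lie on no other $\Gamma_i$ form an open dense subset of $\Gamma_j$. Taking $f$ supported near these points gives $J_j=0$.

As in \cite{White}, it follows that $\mathcal{Z}_r$ is a smooth separable Banach manifold, and that its projection to $\mathcal{B}$ is Fredholm of index $k$. By the Sard-Smale theorem \cite{Smale}, there are arbitrarily small $\psi$ which are regular values for all $r$. Fix one. Its fiber $Z_r\subset\mathcal{Z}_r$ is a second countable smooth manifold of dimension $k$.

For each $(k+1)\times r$ matrix $(m_{ij})$ of nonnegative integers, consider the smooth map
\[
	Z_r\to\R^{k+1},\qquad(s,\Gamma_1,\ldots,\Gamma_r)\mapsto\Big(\sum_jm_{ij}\int_{\Gamma_j}\phi\Big)_{i=1}^{k+1},
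\]
where the integrals are taken in the metric $e^{2\psi}g_s$. Its image has measure zero. These countably many images, together with the origin, cover the Cartesian power $\cY(e^{2\psi}g_s)^{k+1}$ for every $s$. So $\cY(e^{2\psi}g_s)$ contains no interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:family}]
Openness holds because $\cM(U)$ is open and $X$ is compact.

The space $\Met(M)$ is an open convex subset of a Fr\'echet space. Using a partition of unity on $X$, we can approximate any continuous map $X\to\Met(M)$ by one which factors through an affine map $s\mapsto g_s$ defined on a simplex $\Delta\subset\R^k$. It is therefore enough to approximate this affine map. It extends to a smooth family of metrics on a neighborhood of $\Delta$. By Lemma \ref{lem:transversality}, after a small conformal change we may assume that $\cY(g_s)$ has empty interior for every $s\in\Delta$.

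Apply Lemma \ref{lem:shells} to $\interior K$. Let $\cS_0$ be the span of $h_1,\ldots,h_{k+1}$, equipped with a norm $|\cdot|$. The set
\[
	Z=\big\{(s,h)\in\Delta\times\cS_0:\ |h|\leq1,\ e^{2h}g_s\notin\cM(U)\big\}
\]
is compact. It has at most one point over each $s$. Indeed, suppose that $(s,h)$ and $(s,h')$ are distinct points of $Z$. After exchanging them if necessary, $h'-h$ is positive at the edge in $\interior K$. Since $\cY(e^{2h}g_s)=\cY(g_s)$, Theorem \ref{teo:closing} shows that one of $e^{2h}g_s$ and $e^{2h'}g_s$ lies in $\cM(U)$, a contradiction.

Hence $Z$ is the graph of a continuous function on a closed subset of $\Delta$. Extend this function to a continuous map $f:\Delta\to\cS_0$. Given $\eta\in(0,1/2)$, choose a smooth map $\tilde f:\Delta\to\cS_0$ with $|f-\tilde f|<\eta$. Since $\dim\cS_0=k+1$, there is $v\in\cS_0\setminus\tilde f(\Delta)$ with $|v|<\eta$. The continuous map
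\[
	H(s)=f(s)-\tilde f(s)+v
\]
satisfies $|H(s)|<2\eta$ and $H(s)\neq f(s)$ for all $s$. So its graph misses $Z$, that is, $e^{2H(s)}g_s\in\cM(U)$ for every $s\in\Delta$. As $\eta\to0$, these families converge uniformly to $\{g_s\}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\mathcal{C}$ be the space of continuous maps $X\to\Met(M)$ which agree on $X_0$ with the given one. It is an open subset of a closed affine subspace of a Fr\'echet space, so it is a Baire space. Let $\{U_j\}$ be a countable basis of nonempty open subsets of $M$, and write $X\setminus X_0$ as a union of compact sets $X_l$, $l\geq 1$. The sets
\[
	\mathcal{C}_{j,l}=\{G\in\mathcal{C}:G(X_l)\subset\cM(U_j)\}
\]
are open.

They are also dense. Let $G\in\mathcal{C}$, and let $\vartheta:X\to[0,1]$ be continuous, with $\vartheta=1$ on $X_l$ and $\vartheta=0$ on $X_0$. By Theorem \ref{teo:family} there are maps $G':X\to\cM(U_j)$ arbitrarily close to $G$. Then $(1-\vartheta)G+\vartheta G'$ belongs to $\mathcal{C}_{j,l}$ and is close to $G$.

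If $G$ lies in all the $\mathcal{C}_{j,l}$ and $s\notin X_0$, then each $U_j$ meets a limit interface of $G(s)$. Thus $G(s)\in\cD$.
\end{proof}

\begin{cor}\label{cor:homotopy}
Let $3\leq n+1\leq7$. For every open set $\mathcal{U}\subset\Met(M)$, the inclusion $\mathcal{U}\cap\cD\to\mathcal{U}$ is a weak homotopy equivalence. The same holds with $\cD$ replaced by the set of metrics whose closed embedded minimal hypersurfaces have dense union.
\end{cor}

\begin{proof}
Let $\cD'\supset\cD$ be either of the two sets, and let $G:(D^k,\partial D^k)\to(\mathcal{U},\mathcal{U}\cap\cD')$ be a map from a closed disc, $k\geq0$. By the Main Theorem there is a map $G'$, arbitrarily close to $G$ and equal to it on $\partial D^k$, which sends $D^k\setminus\partial D^k$ into $\cD$. If $G'$ is close enough to $G$, the linear homotopy between them stays in $\mathcal{U}$. So $G$ is homotopic, relative to the boundary, to a map into $\mathcal{U}\cap\cD'$.
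\end{proof}

\end{document}
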